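# The Complexity of Reachability for Flat Counter Machines Beyond Octagonal Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability for flat counter machines with octagonal loops is known to be NP-complete. We prove that it remains NP-complete for a larger, non-convex class of loops, which allows disequality tests, saturating updates, disjunctions of two bounds, and congruences with a unary modulus. For these loops, an existential Presburger formula defining the $n$-th iterate is computable in polynomial time. The proof decomposes a run into linearly many sequences, each monotone along the residue classes of a small period. The class is also the largest possible. Unless NP = PSPACE, it defines every integer relation that can be added to octagons while keeping transitive closures Presburger-definable and reachability in NP.

## 1 Introduction

A common way to make the verification of integer programs decidable is to forbid nested loops and to restrict the effect of each loop, so that its iterates can be defined in Presburger arithmetic. This is called *acceleration*. For nondeterministic loops, the reference class is that of *octagons*, the conjunctions of inequalities $\pm x\pm y\le c$ between current and next values. Bozga, Iosif and Konečný [4] proved that reachability is NP-complete for flat machines with octagonal loops. Konečný [14] then showed that such loops can be accelerated in deterministic polynomial time.

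Octagons are convex. They cannot express a test $i\neq p$, an update $j'=\min(j+1,p)$, or a parity condition. This paper extends both results to conjunctions of congruences and of clauses

$$u-v\le c\ \ \vee\ \ u\le a\ \ \vee\ \ v\ge b ,$$

where $u,v$ are current or next values of counters, possibly negated, and $a,b$ may depend on counters that the loop leaves unchanged. We call these *median constraints*. Our main result (Theorem 2) is that they can be accelerated in polynomial time and that flat reachability remains NP-complete.

We also prove a converse (Theorem 4). Suppose that an arbitrary relation over $\mathbb Z$ is added to the octagonal atoms. Then either the relation is definable by a median constraint, or reachability becomes PSPACE-hard, or some transitive closure is not Presburger-definable.

The difficulty is that a run may switch between the disjuncts of a clause at every step, in a pattern with a superpolynomial period. This already happens if counters subject to $x\ne0$ are rotated along cycles of distinct prime lengths. Moreover, the powers of a loop are no longer described by matrices of a fixed size, so the periodicity argument of [4] does not apply.

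We work with runs instead of powers. Each clause is read as a rule that propagates lower bounds forward or backward in time. We show that, away from the two ends of the run, the least solution of these rules is the maximum of linearly many sequences, each monotone along the residue classes of a small period. Along a monotone sequence, a comparison with a threshold changes its truth value at most once. Each sequence thus splits into polynomially many runs of difference bounds loops, which are known to be accelerable. The main technical point is that the sequences can be checked separately, apart from polynomially many conditions at their ends.

### 1.1 Related Work

Presburger acceleration of difference bounds loops is due to Comon and Jurski [6], and was extended to octagons in [3]. The results of [4, 14] are the closest to ours, and we use [14] as a subroutine. Ganty and Iosif [10] generalize [4] to recursive programs, still with octagonal statements. For deterministic loops with richer guards, reachability is NP-complete for translations [8] and $\Sigma_2^P$-complete for affine updates that generate a finite monoid [12]. Monotonicity is used to accelerate deterministic loops in [9], and splitting a run into monotone phases goes back to Ibarra [11].

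Our clauses are the unit-coefficient integer form of the *bends* with which Bodirsky and Mamino [2] describe median-closed semilinear sets over $\mathbb Q$. Kimura et al. [13] characterize octagonal sets by closure under the median and one further operation. Neither work concerns iteration. Constraint problems that repeat periodically were studied by Orlin [16] and Chen [5].

We borrow several tools: the doubling of variables [15], the balancing of constraints [14], the splitting of a variable into rounded copies (compare [7]), and the description of majority-closed relations by binary constraints [1]. The hardness proof follows the pattern of Schaefer's theorem [17].

## 2 Preliminaries

We write $[m]$ for $\{0,\dots,m-1\}$ and $[a,b]$ for an interval of integers. Order, $\min$, $\max$ and the median $\mathrm{med}$ of three values are applied to vectors coordinatewise. QFPA and EPA denote quantifier-free and existential Presburger arithmetic, with constants in binary. Satisfiability is NP-complete for both [18].

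Let $\mathbf x$ be a set of *counters* and $\mathbf p$ a set of *parameters*. For each value of $\mathbf p$, a formula $\phi(\mathbf x,\mathbf x',\mathbf p)$ defines a relation $R$ on $\mathbb Z^{\mathbf x}$. A *run* of $\phi$ of length $n$ is a sequence $\nu_0,\dots,\nu_n$ with $(\nu_t,\nu_{t+1})\in R$ for all $t<n$. A *closed form* of $\phi$ is a formula $\widehat\phi(k,\mathbf x,\mathbf x',\mathbf p)$ that defines $R^n$ when $k=n$, for all $n\ge0$ and all values of $\mathbf p$.

A *difference bounds constraint* is a conjunction of atoms $y-z\le c$, with $y,z\in\mathbf x\cup\mathbf x'$ and $c\in\mathbb Z$.

**Theorem 1** (Konečný [14]). *An EPA closed form of a difference bounds constraint can be computed in polynomial time.*

The next lemma allows us to guess while building a formula.

**Lemma 1.** *Suppose that a nondeterministic polynomial-time algorithm outputs, on each accepting branch, an EPA formula with free variables $\mathbf y$. Then an EPA formula equivalent to the disjunction of its outputs is computable in deterministic polynomial time.*

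*Proof.* Push negations to the atoms, express congruences with new variables, and guess one side of each disjunction. Every output then has the form $\exists\mathbf z.\,M(\mathbf y,\mathbf z)\le\mathbf g$. By padding, the dimensions and bit lengths of $M$ and $\mathbf g$ depend only on the input length.

The Cook–Levin construction gives a propositional formula whose models project onto the bit strings of the outputs. Read its variables as integers in $\{0,1\}$. Each entry of $M$ and $\mathbf g$ is a linear combination of its bits. The product $w$ of a bit $\beta$ and a variable $z$ is defined by $(\beta=0\wedge w=0)\vee(\beta=1\wedge w=z)$. Hence the system can be written in EPA with the bits as existential variables. □

## 3 The Reachability Problem for Flat Counter Machines

A *counter machine* is a finite directed graph with an initial and a final location, whose edges are labeled by formulae $\phi(\mathbf x,\mathbf x')$. The *reachability problem* asks whether some path from the initial to the final location carries a sequence of valuations satisfying its labels. The machine is *flat* if no location lies on two elementary cycles. Edges outside cycles may carry arbitrary QFPA formulae. We write $\mathrm{ReachFlat}(\mathcal C)$ for the problem in which the labels on cycles belong to $\mathcal C$.

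**Definition 1.** A *literal* is $z$ or $-z$, for $z\in\mathbf x\cup\mathbf x'$. A *threshold* is an integer linear term over $\mathbf p$, possibly constant. A *median clause* is a formula

$$u-v\le c\ \vee\ u\le a\ \vee\ v\ge b \tag{1}$$

where $u,v$ are literals, $c\in\mathbb Z$ and $a,b$ are thresholds. One or two of the disjuncts may be omitted. A *median constraint* of modulus $m\ge1$ is a conjunction of median clauses and of atoms $z\bmod m\in A$, with $z\in\mathbf x\cup\mathbf x'$ and $A\subseteq[m]$. The modulus is written in unary and all other numbers in binary.

We denote this class by MED. In a machine, the labels of a cycle share one modulus. Their parameters are the counters $p$ such that every label of that cycle contains $p'=p$.

**Example 1.** Every octagonal atom is a median clause. So are the test $i\ne p$, written $i\le p-1\vee i\ge p+1$, and the implication $x\ge5\Rightarrow y'\le0$. The update $j'=\min(j+1,p)$ is the conjunction of $j'-j\le1$, $j'\le p$ and $(j-j'\le-1\vee j'\ge p)$. ■

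**Example 2.** Let $R$ be defined by $x-x'\le-1\wedge(x-x'\le-2\vee x\le-1)$. For $-n\le x\le0$, we have $(x,x')\in R^n$ iff $x'\ge2(x+n)$. The boundary of $R^n$ thus has slope 2 on an interval that grows with $n$, and no fixed number of octagons describes all the powers. ■

**Theorem 2.**

1. *An EPA closed form of a median constraint can be computed in polynomial time.*
2. *$\mathrm{ReachFlat}(\mathrm{MED})$ is NP-complete.*

The results of [4, 14] are the case without disjunctions, congruences or parameters. The rest of this section reduces median constraints to systems of monotone rules.

### 3.1 Removing Congruences

For an integer $z$, let $z^{[j]}=\lfloor (z+j)/m\rfloor$. The map $z\mapsto(z^{[0]},\dots,z^{[m-1]})$ is a bijection from $\mathbb Z$ onto the integer tuples satisfying

$$z^{[0]}\le z^{[1]}\le\dots\le z^{[m-1]}\le z^{[0]}+1. \tag{2}$$

Its inverse is the sum of the coordinates. We also have $(-z)^{[j]}=-z^{[m-1-j]}$ and $z^{[m]}=z^{[0]}+1$.

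**Lemma 2.** *From a median constraint $\phi$, one can compute in polynomial time a conjunction of median clauses over counters $x^{[j]}$, for $x\in\mathbf x$ and $j\in[m]$, whose runs of positive length are exactly the images of those of $\phi$. Its new parameters stand for the values $a^{[j]}$, where $a$ is a threshold of $\phi$.*

*Proof.* Impose (2) for all $z\in\mathbf x\cup\mathbf x'$. For $1\le j\le m$, the difference $z^{[j]}-z^{[j-1]}$ is 1 if $m$ divides $z+j$, and 0 otherwise. So $z\bmod m\in A$ is the conjunction of the atoms $z^{[j]}\le z^{[j-1]}$, over all $j$ with $(-j)\bmod m\notin A$.

Replace (1) by the conjunction, over $i,j\in[m]$, of

$$u^{[j]}+\left\lfloor \tfrac{i-j-c}{m}\right\rfloor\le v^{[i]}\ \ \vee\ \ u^{[j]}\le a^{[j]}\ \ \vee\ \ v^{[i]}\ge b^{[i]},$$

omitting the same disjuncts as in (1). Since $u^{[j]}+\lfloor (i-j-c)/m\rfloor\le(u-c)^{[i]}$, each disjunct of (1) implies its counterpart. Conversely, choose $i,j$ such that $m$ divides $u+j$ and $v+i+1$. For this pair, each new disjunct is equivalent to the corresponding disjunct of (1). □

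The relation between old and new variables, including the parameters, is EPA-definable. So we may assume from now on that $\phi$ has no congruences.

### 3.2 Rule Systems

**Definition 2.** A *rule* over a finite set $Y$ is a tuple $(y,\delta,f,z)$, where $y,z\in Y$, $\delta\in\{-1,0,1\}$ and $f:\mathbb Z\to\mathbb Z\cup\{\pm\infty\}$ is nondecreasing. A *solution* of a set of rules on an interval $J$ is a map $V:J\to\mathbb Z^Y$ such that, for each rule,

$$V_z(t+\delta)\ge f(V_y(t))\qquad\text{whenever } t,\,t+\delta\in J.$$

Solutions on $J$ are closed under $\min$ and $\max$, hence under $\mathrm{med}$.

Fix the values of the parameters. Clause (1) says that $v\ge f(u)$, where $f(s)=-\infty$ for $s\le a$, and $f(s)=\min(s-c,b)$ otherwise. Omitted disjuncts correspond to $c=-\infty$, $a=-\infty$ or $b=+\infty$. If only one literal occurs, we take $u=v$.

Let $Y$ be the set of unprimed literals, now regarded as independent variables. A clause gives a rule from $u$ to $v$, with primes removed. Here $\delta=1$ if only $v$ is primed, $\delta=-1$ if only $u$ is primed, and $\delta=0$ otherwise. Let $\Sigma_\phi$ contain the rule of every clause of $\phi$, and the rule of its equivalent *dual* form

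$$(-v)-(-u)\le c\ \vee\ -v\le-b\ \vee\ -u\ge-a.$$

A rule with $\delta=0$ applies at both ends of a step. Accordingly, let $R_b$ be the relation obtained from $R$ by imposing each clause with $\delta=0$ on both the primed and the unprimed counters. These clauses hold at all inner positions of any run of $\phi$, so

$$R^n=R\circ R_b^{\,n-2}\circ R\qquad\text{for } n\ge3. \tag{3}$$

**Lemma 3.** *For $n\ge1$, we have $(\nu,\nu')\in R_b^n$ iff $\Sigma_\phi$ has a solution $V$ on $[0,n]$ with $V_y(0)=y(\nu)$ and $V_y(n)=y(\nu')$ for all $y\in Y$.*

*Proof.* Define $V^*_y(t)=-V_{-y}(t)$. Because of the dual rules, $V^*$ is a solution whenever $V$ is. Call $V$ *coherent at $t$* if $V(t)=V^*(t)$. The runs of $R_b$ correspond to the solutions that are coherent everywhere, which proves one direction.

Conversely, suppose that $V$ is coherent on $[0,k]\cup\{n\}$, with $0\le k<n$. Set $V'(0)=V(0)$ and

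$$V'(t)=\mathrm{med}\big(V(t),\,V^*(t),\,V(t-1)\big)\qquad\text{for }1\le t\le n.$$

On $[1,n]$, this is the median of three solutions. Consider a rule instance linking positions 0 and 1. As $V(0)=V^*(0)$, it confines one coordinate at position 1 to the same interval for $V$, $V^*$ and $V'$. That coordinate of $V'(1)$ lies between those of $V(1)$ and $V^*(1)$, so the instance holds. Thus $V'$ is a solution on $[0,n]$.

It agrees with $V$ wherever $V$ is coherent. It is also coherent at $k+1$, because the median commutes with negation and $V(k)=V^*(k)$. We conclude by induction on $k$. □

## 4 An Algorithm for the Reachability Problem

Fix a set of rules over $Y$, and put

$$d=|Y|,\qquad T=\{\pm1,\dots,\pm d\},\qquad D=2d^2,\qquad B=(d^2+3)D.$$

For $n\ge2B$, let $I=[B,n-B]$. A *class modulo $\tau$* is a nonempty intersection of $I$ with a residue class modulo $|\tau|$.

**Definition 3.** A *certificate* consists of maps $W^\tau,C^\tau:I\to\mathbb Z^Y$, for each $\tau\in T$, satisfying the following conditions.

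- **(C1)** $W^\tau(t)\le W^\tau(t+\tau)$ and $C^\tau(t)=C^\tau(t+\tau)$, whenever $t,t+\tau\in I$.
- **(C2)** For each rule $(y,\delta,f,z)$, whenever $t,t+\delta\in I$,
$$W^\tau_y(t)\le C^\tau_y(t)\quad\text{or}\quad W^\tau_z(t+\delta)\ge f(W^\tau_y(t)).$$
- **(C3)** For each $\tau$, each $y$ and each class $K$ modulo $\tau$, there is $\sigma\in T$ such that, for all $t\in K$,
$$C^\tau_y(t)\le W^\sigma_y(t)\quad\text{and}\quad C^\tau_y(t)\ne C^\sigma_y(t).$$

The *envelope* of the certificate is $\max_{\tau\in T}W^\tau$.

In words, $W^\tau$ is monotone with step $\tau$ and obeys the rules wherever it exceeds a periodic cutoff $C^\tau$. Condition (C3) ensures that the values below the cutoff are handled by another sequence.

**Lemma 4.** *The envelope $E$ of a certificate is a solution on $I$.*

*Proof.* By (C3), $C^\tau\le E$ for all $\tau$. Fix $y$ and $t$. By (C2), it suffices to find an index $\tau$ with $C^\tau_y(t)<W^\tau_y(t)=E_y(t)$.

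Choose $\tau$ with $W^\tau_y(t)=E_y(t)$. If $C^\tau_y(t)<E_y(t)$, we are done. Otherwise $C^\tau_y(t)=E_y(t)$. The index $\sigma$ given by (C3) then satisfies $W^\sigma_y(t)=E_y(t)$ and $C^\sigma_y(t)\ne E_y(t)$, hence $C^\sigma_y(t)<E_y(t)$. □

The converse is the core of the paper, and is proved in Section 5. It holds for arbitrary nondecreasing functions in the rules.

**Theorem 3.** *Let $U$ be a solution on $[0,n]$, with $n\ge2B$. There is a solution $V$ on $[0,n]$, with $V(0)=U(0)$ and $V(n)=U(n)$, whose restriction to $I$ is the envelope of a certificate.*

To use it, we need to accelerate monotone loops.

**Lemma 5.** *Let $\psi(\mathbf w,\mathbf w',\mathbf p)$ be the conjunction of $\mathbf w\le\mathbf w'$ (or of $\mathbf w\ge\mathbf w'$) and of a number of disjunctions. Suppose that each disjunction consists of at most one difference bounds atom and of comparisons ($\le$ or $\ge$) between a single variable and a threshold. Then an EPA closed form of $\psi$ is computable in polynomial time.*

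*Proof.* Let $\mathcal E$ be the set of comparisons in $\psi$, with primes removed. The *type* of a valuation is the set of members of $\mathcal E$ that it satisfies. Along a run, each comparison changes its truth value at most once. So the run consists of at most $|\mathcal E|+1$ segments of constant type, joined by single steps.

For a type $e$, let $\psi_e$ be obtained by replacing all comparisons, primed or not, with their truth values in $e$. This is a difference bounds constraint, possibly inconsistent. A segment of type $e$ is a run of $\psi_e$. Conversely, a run of $\psi_e$ is monotone. If both its ends have type $e$, it has type $e$ throughout, and is therefore a run of $\psi$.

Guess the sequence of types. Describe each segment by the closed form of $\psi_e$ (Theorem 1) and the type of its two ends. Join the segments by $\psi$, add up the lengths, and apply Lemma 1. □

**Proof of Theorem 2.** (1) By Lemma 2, equation (3) and Lemma 3, it suffices to express that $\Sigma_\phi$ has a solution on $[0,n]$ with given values at $0$ and $n$. The polynomially many cases $n<2B+2d^3$ are unrolled.

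Let $n\ge2B+2d^3$. By Theorem 3 and Lemma 4, a solution exists iff there are solutions on $[0,B]$ and $[n-B,n]$ with the given outer values, and a certificate whose envelope agrees with them at $B$ and $n-B$. We express this as follows.

1. Guess $n\bmod q$ for each $q\le d$, and assert these congruences. Guess the indices $\sigma$ of (C3). Introduce variables for the $d|\tau|$ values that determine each $C^\tau$, and for the two outer solutions. Write out the rules on the two outer intervals.

2. For each $\tau$, cut $I$ from the left into blocks of $|\tau|$ positions, leaving a remainder of fewer than $|\tau|$ positions. There are at least $2d^2$ blocks. Introduce variables for $W^\tau$ on the first $d^2$ blocks, the last $d^2$ blocks and the remainder. Write out (C1) and (C2) within these two end parts.

3. On any two consecutive blocks, (C1) and (C2) are expressed by the same formula $\psi_\tau$. It has the form required by Lemma 5, with the values of $C^\tau$ as additional parameters. Connect the two end parts by its closed form. The number of iterations is EPA-definable from $n$.

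4. Assert (C3) at the first $d^2$ and the last $d^2$ positions of $I$. Assert that the envelope agrees with the outer solutions at $B$ and $n-B$.

Step 4 enforces (C3) on all of $I$. Indeed, from any $t\in K$, we can move in the direction of $-\sigma$, by steps of size $|\tau\sigma|\le d^2$, to one of the checked positions. By (C1), this preserves $K$, $C^\tau$ and $C^\sigma$, and does not increase $W^\sigma$.

The construction is symbolic in the parameters and takes nondeterministic polynomial time. Lemma 1 makes it deterministic.

(2) As in [4], NP-hardness holds because an edge outside the cycles may carry any QFPA formula.

For membership, a path in a flat machine has the form $\rho_0\gamma_1^{n_1}\rho_1\cdots\gamma_r^{n_r}\rho_r$, where the $\gamma_i$ are distinct elementary cycles and the $\rho_i$ have polynomial total length. Guess these cycles and paths. A cycle with labels $\phi_1,\dots,\phi_j$ is described by the single median constraint

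$$\phi_1(\mathbf x,\mathbf x_1)\wedge\phi_2(\mathbf x_1,\mathbf x_2)\wedge\dots\wedge\phi_j(\mathbf x_{j-1},\mathbf x').$$

Here $\mathbf x_1,\dots,\mathbf x_{j-1}$ are new counters whose next values are unconstrained. Take its closed form, and set the parameters to their values on entry to the cycle. Composing along the path gives an EPA formula of polynomial size, whose satisfiability is in NP. □

## 5 The Existence of Certificates

This section proves Theorem 3. Fix a solution $U$ on $[0,n]$, with $n\ge2B$, and an integer $s_0$ that bounds all its values from below. All definitions below are symmetric under reversal of time.

### 5.1 The Implication Graph

The vertices of the graph $\mathcal H$ are the pairs $(y,s)$ with $y\in Y$ and $s\ge s_0$. Such a pair is read as the bound $y\ge s$. Each edge carries a *displacement*, and there are three kinds of edges:

- $(y,s)\xrightarrow{\delta}(z,s')$, if $(y,\delta,f,z)$ is a rule and $s'\le f(s)$;
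- $(y,s)\xrightarrow{0}(y,s')$, if $s'\le s$ (*weakening*);
- $(y,s_0)\xrightarrow{\pm1}(y,s_0)$.

The displacement of a path is the sum of those of its edges. A *walk* is a path together with positions in $[0,n]$ for its vertices, which change according to the displacements.

Let $\mathcal S$ be the set of pairs $(h,t)$, with $h$ a vertex and $t$ a position, that end a walk starting at some *source* $((y,U_y(t_0)),t_0)$ with $t_0\in\{0,n\}$. By induction on walks, $((y,s),t)\in\mathcal S$ implies $s\le U_y(t)$. Also, $((y,s_0),t)\in\mathcal S$ for all $y$ and $t$. Hence

$$V_y(t)=\max\{s\mid((y,s),t)\in\mathcal S\}$$

is well defined. It is a solution that agrees with $U$ at $0$ and $n$. We construct a certificate whose envelope is $V$ on $I$.

For $\tau\in T$, a vertex $h$ is a *$\tau$-pump* if there is a path from $h$ to $h$ of displacement $\tau$, all of whose prefixes have displacement in $[-d,d]$. Iterating this path shows that, for a $\tau$-pump $h$ and $k\ge0$,

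$$(h,t)\in\mathcal S\ \text{ and }\ t,\,t+k\tau\in[d,n-d]\quad\Longrightarrow\quad(h,t+k\tau)\in\mathcal S. \tag{4}$$

Note that $(y,s_0)$ is a $\tau$-pump for every $\tau\in T$.

A subpath from $(y,s)$ to $(y,s')$ is *removable* if $s'<s$. To *remove* it is to replace it by one weakening edge. In a walk, this shifts all later positions by the opposite of its displacement.

**Lemma 6.** *Let $\varepsilon\in\{-1,1\}$ and $r\ge1$. A path of displacement $\varepsilon dr$ contains $r$ non-overlapping subpaths with the following property. Each has displacement $\varepsilon q$ for some $q\in[1,d]$, and either it is removable or its first vertex is an $\varepsilon q$-pump.*

*Proof.* Split the path into $r$ pieces of displacement $\varepsilon d$. In each piece, choose a shortest subpath of displacement $\varepsilon d$. Its prefixes have displacements between $0$ and $\varepsilon d$.

Consider its first visits to the $d+1$ displacements $0,\varepsilon,\dots,\varepsilon d$. Two of them are at vertices $(y,s)$ and $(y,s')$, in this order, with the same $y$. Take the subpath between them. If $s'<s$, it is removable. Otherwise a weakening edge closes it, and $(y,s)$ is a pump as required. □

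### 5.2 Witnesses

Call a vertex *$\tau$-opposed* if it is a $\sigma$-pump for some $\sigma$ with $\sigma\tau<0$. We show that a bound which holds along a ray of step $\tau$ can be propagated with arbitrary additional shifts by $\tau$, as long as it does not pass through a $\tau$-opposed vertex.

**Definition 4.** A *$\tau$-witness* for $(h,t)$ consists of an interval $J$ with

$$[B-D,\,n-B+D]\subseteq J\subseteq[2D,\,n-2D],$$

a path $h_0\xrightarrow{\delta_1}\cdots\xrightarrow{\delta_\ell}h_\ell=h$ with $\ell\ge0$, and positions $t_0,\dots,t_\ell=t$ in $J$, such that:

- **(W1)** $(h_0,t_0+k\tau)\in\mathcal S$ for every $k\ge0$ such that $t_0+k\tau$ is at distance at most $D$ from $J$;
- **(W2)** $t_i-t_{i-1}-\delta_i\in\tau\mathbb N$ for $1\le i\le\ell$;
- **(W3)** none of $h_1,\dots,h_{\ell-1}$ is $\tau$-opposed.

Two facts follow from the definition and (4).

- **(F1)** If $(h,t)\in\mathcal S$, $t\in[2D,n-2D]$ and $h$ is a $\tau$-pump, then the empty path with $J=[2D,n-2D]$ is a $\tau$-witness for $(h,t)$.
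- **(F2)** A $\tau$-witness for $(h,t)$ yields one for $(h,t+k\tau)$ whenever $k\ge0$ and $t+k\tau\in J$. It suffices to change $t_\ell$.

**Lemma 7.** *If $(h,t)$ has a $\tau$-witness, then $(h,t)\in\mathcal S$.*

*Proof.* By symmetry, let $\tau>0$. Let $\beta=\max J$. Call a walk *good* if:

- it starts at $(h_0,t_0+k\tau)$ for some $k\ge0$;
- its positions are at most $\beta$;
- none of its inner vertices is $\tau$-opposed.

We prove by induction on $i$ that some good walk ends at $(h_i,e)$, where

$$e\equiv t_i\pmod\tau\qquad\text{and}\qquad t_i-D\le e\le t_i .$$

For $i=0$, take the empty walk at $(h_0,t_0)$. For $i>0$, append the $i$-th edge to the walk obtained for $i-1$. Its new end position $e$ is at least $2D-D-1\ge0$. By (W2), $e\le t_i$ and $e\equiv t_i\pmod\tau$. By (W3), the walk is still good.

If $e<t_i-D$, we show how to increase $e$ by a positive multiple of $\tau$, at most $d^2$, while keeping the walk good. Repeating this completes the induction step.

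If all positions of the walk are at most $\beta-\tau$, shift the whole walk by $\tau$.

Otherwise the walk visits a position greater than $\beta-\tau$. Since $e+D<t_i\le\beta$, we have

$$\beta-\tau>e+D-\tau\ge e+d\tau .$$

Consider the suffix that starts at the last visit to position $e+d\tau$. It is a proper suffix, its positions are at most $e+d\tau$, and its displacement is $-d\tau$. Lemma 6 gives $\tau$ non-overlapping subpaths of it, with displacements in $[-d,-1]$. They start at inner vertices, which are not $\tau$-opposed, so all of them are removable.

Among any $\tau$ integers, some nonempty subfamily has a sum divisible by $\tau$. Remove the corresponding subpaths. The end position increases by a positive multiple of $\tau$, at most $d\tau\le d^2$. The positions in the suffix stay at most $e+2d\tau\le e+D<\beta$, and no new inner vertex appears. So the walk remains good.

Finally, shift the good walk ending at $(h_\ell,e)$ by $t-e$, which is a multiple of $\tau$ in $[0,D]$. The result stays within $[0,\beta+D]\subseteq[0,n]$. It starts in $\mathcal S$ by (W1), and it ends at $(h,t)$. □

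**Lemma 8.** *Every $(h,t)\in\mathcal S$ with $t\in I$ has a $\tau$-witness for some $\tau\in T$.*

*Proof.* Take a walk from a source to $(h,t)$. Let $\rho$ be its suffix from the last visit to either of the positions $2D$ and $n-2D$. Then $\rho$ stays in $[2D,n-2D]$.

Suppose that $\rho$ contains a pump. Take the last occurrence of one, say a $\tau$-pump. By (4), the part of $\rho$ starting there is a $\tau$-witness with $J=[2D,n-2D]$.

Suppose now that $\rho$ contains no pump. By symmetry, let it start at position $2D$. Let $(h_0,t_0)$ be its last visit to position $t_0=B-D$. From there on, it stays in $J=[B-D,n-2D]$.

The part of $\rho$ before $(h_0,t_0)$ has displacement $B-3D=d^2D$. By Lemma 6, it contains $dD$ non-overlapping removable subpaths with displacements in $[1,d]$. At least $D$ of them have the same displacement $q$. If $kq\le D$, removing $k$ of these lowers positions by at most $D$, and so leaves a walk. Hence $(h_0,t_0-kq)\in\mathcal S$. This is (W1) for $\tau=-q$, and the part of $\rho$ from $(h_0,t_0)$ is a $\tau$-witness. □

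### 5.3 Finalizing the Proof of Theorem 3

Let $\mathcal S^\tau$ be the set of pairs $(h,t)$, with $t\in I$, that have a $\tau$-witness. Define

$$W^\tau_y(t)=\max\{s\mid((y,s),t)\in\mathcal S^\tau\}.$$

By (F1) and Lemma 7, the maximum exists and $s_0\le W^\tau_y(t)\le V_y(t)$. By Lemma 8, $\max_\tau W^\tau=V$ on $I$.

Call a vertex *$\tau$-blocking* if it is $\tau$-opposed and is not a $\tau$-pump. Let $C^\tau_y(t)$ be the largest $s$ such that $(y,s)$ is $\tau$-blocking and $((y,s),t')\in\mathcal S^\tau$ for some $t'$ in the class of $t$ modulo $\tau$. If there is no such $s$, use the default value $s_0-1$ when $\tau>0$, and $s_0-2$ when $\tau<0$.

*Condition (C1).* This follows from (F2) and the definition of $C^\tau$.

*Condition (C2).* Suppose that $s=W^\tau_y(t)>C^\tau_y(t)$. Then $h=(y,s)$ is not $\tau$-blocking. If $f(s)<s_0$, there is nothing to prove. Otherwise $f(s)$ is finite, since $f(s)\le U_z(t+\delta)$, and $h\xrightarrow{\delta}(z,f(s))$ is an edge.

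If $h$ is a $\tau$-pump, append this edge to the witness given by (F1). If not, then $h$ is not $\tau$-opposed, and we append the edge to any $\tau$-witness for $(h,t)$. In both cases we obtain a $\tau$-witness for $((z,f(s)),t+\delta)$. Hence $W^\tau_z(t+\delta)\ge f(s)$.

*Condition (C3).* Let $s$ be the value of $C^\tau_y$ on the class $K$. If $s$ is the default value, take $\sigma=-\tau$.

Otherwise, $h=(y,s)$ is a $\sigma$-pump for some $\sigma$ with $\sigma\tau<0$, and $(h,t')\in\mathcal S^\tau$ for some $t'\in K$. As $h$ is a $\sigma$-pump, it is not $\sigma$-blocking. So $C^\sigma_y$ never takes the value $s$.

It remains to show that $W^\sigma_y(t)\ge s$ for each $t\in K$. By symmetry, let $\tau>0$. Since $|\tau\sigma|\le D$, there is a position $t''\in[n-B+1,\,n-B+D]$ congruent to $t$ modulo $|\tau\sigma|$. Then $t''\in t'+\tau\mathbb N$, so $(h,t'')\in\mathcal S$ by (F2) and Lemma 7. Also $t\in t''+\sigma\mathbb N$, so $(h,t)\in\mathcal S$ by (4). Finally, (F1) gives $(h,t)\in\mathcal S^\sigma$, as required. □

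## 6 The Maximality of Median Constraints

Let $\Gamma$ be a finite set of arbitrary relations $X\subseteq\mathbb Z^r$, of any arities. The class $\mathrm{OCT}[\Gamma]$ consists of the conjunctions of octagonal atoms and atoms $X(z_1,\dots,z_r)$, with $X\in\Gamma$ and $z_i\in\mathbf x\cup\mathbf x'$. Existential variables come for free in a loop, since they can be represented by new counters whose next values are unconstrained.

For $X\subseteq\mathbb Z^r$ and literals $u,v$ over its coordinates, define the nondecreasing function

$$f_{uv}(s)=\inf\{v(\mathbf z)\mid\mathbf z\in X,\ u(\mathbf z)\ge s\}\in\mathbb Z\cup\{\pm\infty\}.$$

Suppose that $X$ is Presburger-definable, so that $f_{uv}$ is too. A Presburger-definable partial function is affine on each of finitely many definable pieces. Together with monotonicity, this leaves two possibilities on each of the half-lines $s\ge L$ and $s\le-L$, for large $L$:

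- $f_{uv}$ is constant, possibly infinite; or
- $f_{uv}$ is finite and satisfies $f_{uv}(s+m)=f_{uv}(s)+m'$, for some integers $m,m'>0$.

In the second case, we call $m'/m$ a *slope* of $X$.

**Definition 5.** A relation is *tame* if it is Presburger-definable, it is closed under $\mathrm{med}$, and all its slopes equal 1.

**Theorem 4.** *Let $\Gamma$ be a finite set of relations over $\mathbb Z$.*

1. *Every tame relation is a projection of a set defined by a median constraint without parameters. If all members of $\Gamma$ are tame, then EPA closed forms for $\mathrm{OCT}[\Gamma]$ are computable in polynomial time, and $\mathrm{ReachFlat}(\mathrm{OCT}[\Gamma])$ is NP-complete.*
2. *If some member of $\Gamma$ is not closed under $\mathrm{med}$, then $\mathrm{ReachFlat}(\mathrm{OCT}[\Gamma])$ is PSPACE-hard, even for machines with one loop.*
3. *If some member of $\Gamma$ is not Presburger-definable, or has a slope other than 1, then some constraint in $\mathrm{OCT}[\Gamma]$ has a transitive closure that is not Presburger-definable.*

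*Proof.* (1) Let $X$ be tame and, without loss of generality, nonempty. We claim that $\mathbf z\in X$ iff $v(\mathbf z)\ge f_{uv}(u(\mathbf z))$ for all literals $u,v$. Necessity is clear.

For sufficiency, let $X_u=\{\mathbf w\in X\mid u(\mathbf w)\ge u(\mathbf z)\}$. The inequalities say that these sets intersect pairwise. We show by induction that any $k\ge3$ of them intersect. For $j=1,2,3$, choose $\mathbf w_j$ in all of the $k$ sets except possibly the $j$-th. Each set contains two of these points, hence also their median. So all the sets $X_u$ have a common point, which can only be $\mathbf z$.

It remains to express $v\ge f(u)$, for $f=f_{uv}$. This is the conjunction, over $s\in\mathbb Z$, of the implications $u\ge s\Rightarrow v\ge f(s)$. Each implication is trivial or a median clause, and we keep those with $|s|\le L$.

If $f$ is constant on $s\ge L$, the implications with $s>L$ are redundant. If $f$ is constant on $s\le-L$, those with $s\le-L$ amount to $v\ge f(-L)$.

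On a half-line of slope 1, group the implications by the residue of $s$ modulo $m$. Here we choose one $m$ that works for all the functions $f_{uv}$. Let $s$ be the element of a group that is closest to the origin. Introduce variables $\bar u,\bar v$ with

$$\bar u\equiv\bar v\equiv0\pmod m,\qquad 0\le u-s-\bar u<m,\qquad 0\le v-f(s)-\bar v<m.$$

The implication for $s+km$ becomes $\bar u\ge km\Rightarrow\bar v\ge km$. The conjunction of these over $k\ge0$ is $\bar u-\bar v\le0\vee\bar u\le-1$. Their conjunction over $k\le0$ is $\bar u-\bar v\le0\vee\bar v\ge0$. Both are median clauses.

As $\Gamma$ is finite, one fixed modulus serves for all its members. Theorem 2 gives the remaining claims.

(2) Let $\mathbf z^1,\mathbf z^2,\mathbf z^3\in X$ have median $\boldsymbol\mu\notin X$. For each literal $u$, at most one index $j$ satisfies $u(\mathbf z^j)<u(\boldsymbol\mu)$. Call it $j(u)$, and put $j(u)=1$ if there is none. Define $G\subseteq\mathbb N^3$ by

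$$\mathbf g\in G\iff\exists\mathbf z\in X.\ \bigwedge_u\ u(\mathbf z)+g_{j(u)}\ge u(\boldsymbol\mu).$$

The set $G$ is upward closed, and $\mathbf 0\notin G$ because $\boldsymbol\mu\notin X$. Taking $\mathbf z=\mathbf z^j$ shows that $G$ contains every vector whose $j$-th coordinate is large enough. So $\mathbb N^3\setminus G$ is finite and nonempty. Let $\mathbf g$ be a maximal element of it.

For $\mathbf b\in\{0,1\}^3$, we have $\mathbf g+\mathbf b\in G$ iff $\mathbf b\ne\mathbf 0$. Thus the Boolean clause $b_1\vee b_2\vee b_3$ is defined by one $X$-atom and octagonal atoms, with existential variables. Negation is defined by the octagonal constraint $b+\bar b=1$.

A single loop can therefore carry any 3-CNF formula with auxiliary variables. In particular, it can describe one step of a linear bounded automaton, with a label of polynomial size. The edges entering and leaving the loop specify the initial and the accepting configurations. This proves PSPACE-hardness.

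(3) If $X$ is not Presburger-definable, take $X(\mathbf x)\wedge k'=k+1$. Restricting its transitive closure to $k=0$, $k'=1$ and projecting gives back $X$.

Otherwise, let $f=f_{uv}$ have slope $\rho\ne1$ on some half-line. Take the constraint

$$X(\mathbf z)\ \wedge\ u(\mathbf z)\ge x\ \wedge\ v(\mathbf z)\le x'\ \wedge\ k'=k+1 .$$

It permits a step from $x$ to $x'$ iff $x'\ge f(x)$. If its transitive closure were definable, so would be the partial function $F(x,n)$ that gives the least value reachable from $x$ in $n$ steps.

For fixed $n$ and $x$ far enough along the half-line, $F(x,n)=f^n(x)$, so $F(x,n)/x$ tends to $\rho^n$. One affine piece of $F$ contains $(x,n)$ for infinitely many such $x$, and its coefficient of $x$ must be $\rho^n$. As $\rho>0$ and $\rho\neq1$, this requires infinitely many pieces, a contradiction. □

**Corollary 1.** *Assume NP ≠ PSPACE. For a finite set $\Gamma$ of relations over $\mathbb Z$, the following are equivalent:*

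1. *Every member of $\Gamma$ is tame.*
2. *EPA closed forms for $\mathrm{OCT}[\Gamma]$ are computable in polynomial time.*
3. *All constraints in $\mathrm{OCT}[\Gamma]$ have Presburger-definable transitive closures, and $\mathrm{ReachFlat}(\mathrm{OCT}[\Gamma])$ is in NP.*

*Proof.* Theorem 4(1) gives (1)⇒(2). The proof of Theorem 2(2) gives (2)⇒(3). Parts (2) and (3) of Theorem 4 give (3)⇒(1). □

The requirement of a common modulus in Definition 1 is also needed.

**Proposition 1.** *If each congruence atom may have its own unary modulus, then flat reachability is PP-hard.*

*Proof.* Deciding whether a 3-CNF formula with $r$ variables has at least $K$ models is PP-hard. Let $q_1,\dots,q_r$ be the first $r$ primes. Encode an assignment by the integer in $[q_1\cdots q_r]$ whose residues modulo the $q_i$ are its truth values.

The condition $x'\bmod q_i\in\{0,1\}$ is a congruence atom. Each clause of the formula is also one, with a product of at most three of these primes as its modulus. Conjoin all these atoms with $x'\ge x+1\wedge k'=k+1$. From $x=-1$ and $k=0$, this loop reaches $k=K$ with $x<q_1\cdots q_r$ iff the formula has at least $K$ models. □

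## Conclusions

Polynomial-time acceleration and NP-completeness of flat reachability extend from octagons to median constraints. Unless NP = PSPACE, every finite extension of the octagonal atoms that keeps both properties is definable in this class. The proof rests on a decomposition of runs into monotone sequences with small periods, which holds for arbitrary monotone rules.

One case of the classification by complexity alone remains open. For median-closed relations with a slope other than 1, such as $0\le2x\le y$, we show that Presburger acceleration is impossible, but we do not determine the complexity of reachability.
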